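\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cB}{{\cal B}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{construction}{Construction}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title{\textbf{Linear PIR Codes for Packets\\ with Subpolynomial Redundancy}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a \emph{$k$-PIR code for packets}, $s$ files of $L$ bits are encoded, using only XOR operations, on $n$ servers of $L$ bits, so that each file has $k$ disjoint recovery sets. For $L=1$ and fixed $k\ge3$, the optimal redundancy $n-s$ is known to be of order $\sqrt s$, and the constructions from multiplicity codes do not go below this order for any $L$. We show that for $L\ge s\ge k$ the redundancy can be as small as $2^{O(\sqrt{\log s\log k})}$. More generally, for every $L$ and every $3\le k\le s^{o(1)}$, the optimal redundancy is $(1+s/L)^{1/2}s^{o(1)}$. The codes are obtained from spheres over totally real number fields.

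A systematic code needs redundancy at least $\sqrt s$ for every $L$. Zhang, Etzion, and Yaakobi conjectured, for $L=1$, that PIR codes and batch codes can always be made systematic. For $k=3$ and fixed $L$ we prove that the optimal redundancy is $(1+o(1))\sqrt{2s/L}$, and we deduce that both parts of the conjecture become false already for packets of two bits.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\subsection{General Background}

In private information retrieval (PIR)~\cite{CGKS98}, a user obtains an item of a database from several servers and none of them learns which item it was. If every server holds the whole database, then a protocol for $k$ servers multiplies the storage by $k$. Fazeli, Vardy, and Yaakobi~\cite{FVY15} removed most of this cost by coding. They split the database into $s$ parts and encode the parts on $n$ servers, so that every part can be computed from each of $k$ disjoint sets of servers. Each set then plays the role of one server of the protocol. Such a code is a \emph{$k$-PIR code}, and the central question is how small its \emph{redundancy} $n-s$ can be. The same question is asked for the \emph{batch codes} of Ishai, Kushilevitz, Ostrovsky, and Sahai~\cite{IKOS04}, in which the $k$ disjoint sets may be asked for different parts.

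For binary linear codes and fixed $k\ge3$ the answer is $\Theta(\sqrt s)$~\cite{FVY15,RaVa16,Woo16}. Later work reduced the dependence on $k$~\cite{AsYa19,LiWo19,HKLW21,HPPVY21}. Much of it uses multiplicity codes, in which a symbol is a long vector and the code is linear only over the field of the entries. This is also the usual situation in storage, where a symbol is a packet and the bits of different packets are combined by XOR. Long symbols improve the dependence on $k$ in these constructions, but the redundancy of all of them is $\Omega(\sqrt s)$.

Zhang, Etzion, and Yaakobi~\cite{ZEY19} introduced the functional versions of PIR codes and batch codes, and stated two conjectures. The first, on simplex codes, was recently proved in~\cite{EsZa26}. The second asserts that every PIR code and every batch code can be replaced by a systematic one with the same parameters. They proved this for functional codes and left it as the first of their open problems for ordinary codes.

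The present paper shows that the two subjects are connected. When the symbols are packets, the square root is the price of being systematic. If the bits of a file are spread over many servers, then the redundancy can be smaller than any power of $s$.

\subsection{General Description of the Problem}
\label{sec:problem}

Let $[n]=\{1,2,\ldots,n\}$. All logarithms are to base 2. A \emph{packet} is a vector of $\F_2^L$. A \emph{code} with $s$ files, $n$ servers, and packet length $L$ is an injective $\F_2$-linear map
$$
(x_1,\ldots,x_s)\in(\F_2^L)^s\ \longmapsto\ (Y_1,\ldots,Y_n)\in(\F_2^L)^n .
$$
The packet $x_i$ is the $i$-th \emph{file} and its entries are \emph{information bits}. The $j$-th server stores $Y_j$, one bit in each of its $L$ \emph{cells}. The redundancy of the code is $r=n-s$.

A set $R\subseteq[n]$ is a \emph{recovery set} for $x_i$ if the whole of $x_i$ is a function of $(Y_j)_{j\in R}$. In this case each bit of $x_i$ is a sum of cells of these servers. The code is a \emph{$k$-PIR code} if every file has $k$ pairwise disjoint recovery sets. It is a \emph{$k$-batch code} if every list of $k$ files, repetitions allowed, has pairwise disjoint recovery sets. These are the standard definitions for the alphabet $\F_2^L$, and $L=1$ is the setting of~\cite{ZEY19}.

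A code is \emph{systematic} if every file is the content of some server. It is \emph{bitwise systematic} if every information bit is the content of some cell. The two notions coincide for $L=1$. Let $r_L(s,k)$ be the smallest redundancy of a $k$-PIR code with $s$ files and packet length $L$, and let $r^{\rm sys}_L(s,k)$ be the smallest redundancy of a systematic one.

These codes should be distinguished from the PIR array codes of~\cite{FVY15,BlEt19}. There, each information bit may have its own recovery sets. Here a file is as large as a server, and all its bits must share the same $k$ sets. Thus, every code in this paper is a PIR array code, but the converse does not hold.

\subsection{Basic Results}
\label{sec:basic}

The known bounds with which our results should be compared are the following.

\begin{lemma}
\label{lem:known}
$~$
\begin{enumerate}
\item For fixed $k\ge3$, $r_1(s,k)=\Theta(\sqrt s)$, and $r_1(s,3)=(1+o(1))\sqrt{2s}$~\cite{FVY15,RaVa16,Woo16}.
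\item For $k\le\sqrt n$ there are codes of length $n$, over large alphabets, with redundancy $O(k^{0.585}\sqrt n)$ in which every symbol has $k$ disjoint recovery sets~\cite{LiWo19}.
\item For $L=1$ and $k\ge3$, a systematic $k$-batch code has redundancy $\Omega(\sqrt{sk})$~\cite{LiWo21}.
\end{enumerate}
\end{lemma}

We will use three simple operations on codes.

\begin{lemma}
\label{lem:simple}
The following statements hold both for $k$-PIR codes and for $k$-batch codes.
\begin{enumerate}
\item There is a code with $s$ files and redundancy $(k-1)s$.
\item Two codes with the same packet length, with $s_1$ and $s_2$ files and redundancies $r_1$ and $r_2$, yield a code with $s_1+s_2$ files and redundancy $r_1+r_2$. It is bitwise systematic if both codes are.
\item A code with packet length $L$ yields a code with the same $s$ and $n$ for any multiple of $L$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
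For the first statement, store each file $k$ times. For the second, use the two codes on disjoint sets of servers. For the third, cut the packets into pieces of length $L$ and apply the code to the pieces in each position.
\end{IEEEproof}

\subsection{Our Contribution and Outline}

The main result of the paper is the following theorem.

\begin{theorem}
\label{thm:main}
There is an absolute constant $c$ such that for all $s,L\ge1$ and $k\ge3$, with $\lambda=\min\{s,L\}$,
$$
\sqrt{\frac{s}{\lambda}}\ \le\ r_L(s,k)\ \le\ \sqrt{\frac{s}{\lambda}}\cdot k^{c}\,2^{c\sqrt{\log\lambda\,\log k}} .
$$
The upper bound is attained by bitwise systematic codes. In contrast, $r^{\rm sys}_L(s,k)\ge\sqrt s$ for every $L$.
\end{theorem}

In particular, if $L\ge s\ge k$, then the redundancy is $2^{O(\sqrt{\log s\log k})}$. This is $s^{o(1)}$ for $k=s^{o(1)}$, and $s^{O(\sqrt\varepsilon)}$ for $k=s^{\varepsilon}$. For $k=s^{o(1)}$ the theorem determines $r_L(s,k)$ up to a factor $s^{o(1)}$, whatever the packet length is. For three requests and fixed $L$ we also find the leading constant. The bounds are collected in Table~\ref{tab:summary}.

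\begin{table}[!h]
\centering
\caption{The optimal redundancy of $k$-PIR codes as $s\to\infty$.}
\label{tab:summary}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|}
\hline
$L$ & $k$ & systematic codes & all codes\\\hline
fixed & $3$ & $\ge\sqrt{(1+1/L)s}-1$ & $(1+o(1))\sqrt{2s/L}$\\\hline
$s^{\alpha}$, $0<\alpha<1$ & $3\le k\le s^{o(1)}$ & $\ge\sqrt s$ & $s^{(1-\alpha)/2+o(1)}$\\\hline
$\ge s$ & $3\le k\le s$ & $\ge\sqrt s$ & $\le 2^{O(\sqrt{\log s\log k})}$\\\hline
\end{tabular}
\end{table}

It follows that the statement conjectured in~\cite{ZEY19} fails for PIR codes for every $L\ge2$. We show that it also fails for batch codes for every even $L$. We do not decide the case $L=1$, for which it was posed. The subpolynomial bound is for PIR codes only, and we prove that no bitwise systematic $4$-batch code can attain it.

The construction develops Behrend's use of a sphere~\cite{Beh46}, and the passage from such sets to codes is of the kind introduced by Ruzsa and Szemer\'edi~\cite{RuSz78}. Related graphs were constructed in~\cite{AMS13} and used for coded caching in~\cite{STD17}. A real sphere has an inside and an outside, which together with the sphere itself give three recovery sets. The step which gives more is to take the sphere over a totally real field of degree $t$, where it has $2^t$ sides. The fields come from class field towers, which were used in coding theory in~\cite{Len86,Gur03}.

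In Section~\ref{sec:construction} PIR codes are constructed from an additive structure which we call a separated system. In Section~\ref{sec:systems} dense separated systems are constructed and the upper bound of Theorem~\ref{thm:main} is derived. The lower bounds are proved in Section~\ref{sec:lower}. Three requests are treated in Section~\ref{sec:three}. Section~\ref{sec:conclude} lists some open problems.

\section{A Construction of PIR Codes from Separated Systems}
\label{sec:construction}

In this section the files and the servers are indexed by a finite abelian group. The bits of a file are spread over a translate of a fixed set, and the other recovery sets of the file are translates of other fixed sets. The next definition says that these fixed sets are disjoint.

\begin{definition}
\label{def:system}
A \emph{$k$-separated system} in a finite abelian group $G$ consists of a finite nonempty set $S$ and maps $h,f_1,\ldots,f_{k-1}:S\to G$ such that the $k$ sets
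$$
A_0=\{h(p):p\in S\},\qquad
A_a=\{f_a(p)-f_a(p')+h(p'):p,p'\in S,\ p\ne p'\},\quad a\in[k-1],
$$
are pairwise disjoint. The \emph{size} of the system is $|S|$.
\end{definition}

The construction has a second ingredient, which is needed only for short packets. Let $q=1$, or let $q\ge k$ be a power of 2. If $q=1$, let $U$ be the trivial group and let $U_a=U$ for all $a\in[k-1]$. Otherwise, let $U=\F_q^2$ and let $U_1,\ldots,U_{k-1}$ be distinct one-dimensional subspaces. In both cases $|U|=q^2$, each $U_a$ has $q$ cosets, and $U_a\cap U_{a'}=\{0\}$ for $a\ne a'$.

\begin{construction}
\label{con:code}
Let a $k$-separated system of size $m$ in $G$ be given. There are $s=|G|q^2$ files $x_{g,u}$, where $(g,u)\in G\times U$. Label the $L$ positions of a packet by distinct pairs $(p,e)$ with $p\in S$ and $1\le e\le\lceil L/m\rceil$. If a pair $(p,e)$ is not used as a label, then $x_{g,u}(p,e)$ stands for zero.

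There are $s$ \emph{data servers}, also indexed by $G\times U$. The information bit $x_{g,u}(p,e)$ is stored in cell $(p,e)$ of the data server $(g+h(p),u)$. Thus each cell of a data server holds exactly one bit.

For each $a\in[k-1]$, $z\in G$, coset $W$ of $U_a$, and $1\le e\le\lceil L/m\rceil$, form the \emph{parity bit of type $a$}
$$
\pi_a(z,W,e)=\sum_{p\in S}\ \sum_{u\in W}x_{z-f_a(p),\,u}(p,e).
$$
The parity bits of each type are stored, $L$ to a server, on servers reserved for this type. Cells which are left over hold zero.
\end{construction}

\begin{theorem}
\label{thm:code}
The code of Construction~\ref{con:code} is a bitwise systematic $k$-PIR code. Its redundancy is at most
$$
(k-1)\left(\frac{q|G|}{m}+\frac{q|G|}{L}+1\right).
$$
\end{theorem}

\begin{IEEEproof}
There are $q|G|\lceil L/m\rceil\le q|G|(L/m+1)$ parity bits of each type, which gives the bound on the redundancy.

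Fix a file $x_{g,u}$. Its bits are stored in the data servers of $R_0=(g,u)+(A_0\times\{0\})$. For $a\in[k-1]$, let $R_a$ consist of the parity servers of type $a$ and the data servers in
$$
(g,u)+\Big((A_a\times U_a)\ \cup\ \big(A_0\times(U_a\setminus\{0\})\big)\Big).
$$
The sets $A_0,\ldots,A_{k-1}$ are pairwise disjoint, and so are $\{0\},U_1\setminus\{0\},\ldots,U_{k-1}\setminus\{0\}$. Hence $R_0,\ldots,R_{k-1}$ are pairwise disjoint.

It remains to recover each bit $x_{g,u}(p,e)$ from $R_a$. This bit is a term of $\pi_a(g+f_a(p),u+U_a,e)$. Any other term is indexed by a pair $(p',u')\ne(p,u)$ with $u'\in u+U_a$. Unless it stands for zero, it is stored in the data server
$$
\big(g+f_a(p)-f_a(p')+h(p'),\ u'\big).
$$
If $p'\ne p$, then this server lies in $(g,u)+(A_a\times U_a)$. If $p'=p$, then $u'\ne u$ and it lies in $(g,u)+(A_0\times(U_a\setminus\{0\}))$. Therefore the parity bit and all its other terms are available in $R_a$, and their sum is $x_{g,u}(p,e)$.
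\end{IEEEproof}

\begin{example}
Let $k=3$, $G=\Z_6$, $S=\{0,1\}$, $h(p)=p$, $f_1(p)=2p$, and $f_2(p)=3p$. Then $A_0=\{0,1\}$, $A_1=\{2,5\}$, and $A_2=\{3,4\}$. Take $q=1$ and $L=2$, and write $x_g=(b_g,c_g)$. The stored bits are as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$z$ & 0&1&2&3&4&5\\\hline
data server $z$ & $b_0,c_5$ & $b_1,c_0$ & $b_2,c_1$ & $b_3,c_2$ & $b_4,c_3$ & $b_5,c_4$\\\hline
type 1 & $b_0+c_4$ & $b_1+c_5$ & $b_2+c_0$ & $b_3+c_1$ & $b_4+c_2$ & $b_5+c_3$\\\hline
type 2 & $b_0+c_3$ & $b_1+c_4$ & $b_2+c_5$ & $b_3+c_0$ & $b_4+c_1$ & $b_5+c_2$\\\hline
\end{tabular}
\end{center}
The file $x_0$ is read directly from the data servers 0 and 1. It is also obtained from $b_0+c_4$ and $b_2+c_0$ with the data servers 2 and 5, and from $b_0+c_3$ and $b_3+c_0$ with the data servers 3 and 4.
\end{example}

\begin{remark}
Each information bit in Construction~\ref{con:code} affects exactly $k$ cells. No $k$-PIR code can do with fewer, since the bit must affect a cell in each of its recovery sets.
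\end{remark}

\section{Dense Separated Systems}
\label{sec:systems}

By Theorem~\ref{thm:code}, we need systems whose size is close to the order of the group. We first prepare some facts on algebraic integers.

\subsection{Small algebraic integers with many sign vectors}

Let $K$ be a totally real number field of degree $t$, with embeddings $\sigma_1,\ldots,\sigma_t:K\to\R$, ring of integers $\cO$, and discriminant $d_K$. The embeddings identify $\cO$ with a lattice in $\R^t$ of covolume $\sqrt{d_K}$. For $\alpha\in\cO$ and a positive integer $H$, let
$$
\|\alpha\|=\max_\nu|\sigma_\nu(\alpha)|,\qquad B(H)=\{\alpha\in\cO:\|\alpha\|\le H\}.
$$
If $\alpha\ne0$, then $\prod_\nu\sigma_\nu(\alpha)$ is a nonzero rational integer. Hence $\|\alpha\|\ge1$, and the signs of the numbers $\sigma_\nu(\alpha)$ form a vector in $\{+,-\}^t$, the \emph{sign vector} of $\alpha$. If all these signs are $+$, then $\alpha$ is \emph{totally positive}.

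We use the following consequence of the Golod--Shafarevich theorem.

\begin{theorem}[\cite{GoSh64,Roq67}]
\label{thm:towers}
There is an absolute constant $\Delta$ such that, whenever $t$ is a power of 2, there is a totally real field $K$ of degree $t$ with $d_K\le\Delta^{2t}$.
\end{theorem}

Indeed, some real quadratic field $K_0$ has an infinite 2-class field tower. The layers of the tower are unramified at all places, including the infinite ones, and their Galois groups over $K_0$ are 2-groups. Hence they contain totally real fields $K\supseteq K_0$ of every degree $t=2,4,8,\ldots$, and $d_K=d_{K_0}^{t/2}$.

From now on $K$ is such a field, and we enlarge $\Delta$ so that it is a power of 2.

\begin{lemma}
\label{lem:count}
For every positive integer $H$, some translate of the cube $[0,H)^t$ contains at least $(H/\Delta)^t$ points of $\cO$. Moreover, $(H/\Delta)^t\le|B(H)|\le(2H+1)^t$.
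\end{lemma}

\begin{IEEEproof}
The average number of lattice points in a translate of the cube is $H^t/\sqrt{d_K}\ge(H/\Delta)^t$, which proves the first claim. Subtracting one of these points from all of them gives the lower bound on $|B(H)|$. Distinct elements of $\cO$ differ by at least 1 in some coordinate, so they remain distinct when all coordinates are rounded down. This gives the upper bound.
\end{IEEEproof}

The next lemma is a form of Natarajan's generalization of the Sauer--Shelah lemma~\cite{Nat89,HaLo95}. A \emph{box} consists of a set $J\subseteq[t]$ and two-element subsets $P_\nu\subseteq\{0,\ldots,H-1\}$, $\nu\in J$. A set of words $W\subseteq\{0,\ldots,H-1\}^t$ \emph{shatters} the box if every element of $\prod_{\nu\in J}P_\nu$ is the restriction to $J$ of a word of $W$.

\begin{lemma}
\label{lem:shatter}
Every set $W\subseteq\{0,\ldots,H-1\}^t$ shatters at least $|W|$ boxes.
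\end{lemma}

\begin{IEEEproof}
We use induction on $t$. For $t=0$, a nonempty $W$ has one word and shatters the box with $J=\varnothing$. For $t\ge1$, let $W_y$ be the set of words of $W$ which end in $y$, with this last symbol deleted. Suppose that a box on the first $t-1$ coordinates is shattered by exactly $m\ge1$ of the sets $W_y$. Then $W$ shatters this box, and also its extension by any pair of the $m$ corresponding symbols. This gives $1+\binom m2\ge m$ boxes, and the boxes obtained from different original boxes are different. By the induction hypothesis, the total is at least $\sum_y|W_y|=|W|$.
\end{IEEEproof}

\begin{lemma}
\label{lem:signs}
The nonzero elements of $B(5\Delta^2)$ have at least $2^{t/4}$ distinct sign vectors.
\end{lemma}

\begin{IEEEproof}
Let $H=5\Delta^2$. By Lemma~\ref{lem:count}, some cube $\xi+[0,H)^t$ contains at least $(5\Delta)^t$ points of $\cO$. To each of these points $\alpha$ assign the word $(\lfloor\sigma_\nu(\alpha)-\xi_\nu\rfloor)_{\nu\in[t]}$. Distinct points receive distinct words. The number of boxes with $|J|\le t/4$ is at most
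$$
2^tH^{t/2}=(2\sqrt5\,\Delta)^t<(5\Delta)^t .
$$
By Lemma~\ref{lem:shatter}, the words shatter a box with $|J|>t/4$.

Now prescribe any signs on $J$. Choose a point $\alpha$ whose word takes the larger element of $P_\nu$ where the sign is $+$, and the smaller one where it is $-$. Choose a point $\alpha'$ whose word does the opposite. Then $\alpha-\alpha'$ is a nonzero element of $B(H)$ with the prescribed signs on $J$.
\end{IEEEproof}

\subsection{Spheres over a totally real field}

\begin{construction}
\label{con:system}
Let $t\ge4\log k$ be a power of 2, and let $\mu$ and $C$ be positive integers. By Lemma~\ref{lem:signs}, there are nonzero $\beta_1,\ldots,\beta_{k-1}\in B(5\Delta^2)$ with distinct sign vectors. Put
$$
\gamma=6\Delta^2,\qquad N=64\Delta^2C,\qquad G=(\cO/N\cO)^\mu .
$$
For $p\in\cO^\mu$, let $Q(p)=p_1^2+\cdots+p_\mu^2$. Let $\rho$ be a most frequent value of $Q$ on $B(C)^\mu$, and let
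$$
S=\{p\in B(C)^\mu:Q(p)=\rho\}.
$$
Define $h(p)=\gamma p$ and $f_a(p)=\beta_ap$, both reduced modulo $N$.
\end{construction}

\begin{theorem}
\label{thm:sphere}
Construction~\ref{con:system} yields a $k$-separated system in a group of order $N^{\mu t}$, and
$$
\frac{|G|}{|S|}\le(64\Delta^3)^{\mu t}\,(3\mu C^2)^t .
$$
\end{theorem}

\begin{IEEEproof}
The sets $A_0,\ldots,A_{k-1}$ are the reductions modulo $N$ of the following subsets of $\cO^\mu$:
$$
\tilde A_0=\gamma S,\qquad \tilde A_a=\{\beta_ap+(\gamma-\beta_a)p':p,p'\in S,\ p\ne p'\}.
$$
We first show that these subsets are disjoint. Expanding both sides verifies the identity
$$
Q\big(\beta p+(\gamma-\beta)p'\big)=\gamma\beta\,Q(p)+\gamma(\gamma-\beta)\,Q(p')-\beta(\gamma-\beta)\,Q(p-p').
$$
Since $Q(p)=Q(p')=\rho$, an element $y=\beta_ap+(\gamma-\beta_a)p'$ of $\tilde A_a$ satisfies
$$
\gamma^2\rho-Q(y)=\beta_a\,(\gamma-\beta_a)\,Q(p-p').
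$$
The factor $\gamma-\beta_a$ is totally positive, because $\gamma>\|\beta_a\|$. The factor $Q(p-p')$ is totally positive as well, because $p-p'$ has a nonzero entry, and this entry is a nonzero real number under every embedding. Hence, on $\tilde A_a$, the quantity $\gamma^2\rho-Q(y)$ is nonzero and has the sign vector of $\beta_a$. On $\tilde A_0$ it is zero. Thus $\tilde A_0,\ldots,\tilde A_{k-1}$ are pairwise disjoint.

Every entry of a vector in one of these sets lies in $B(16\Delta^2C)$. Therefore the difference of two such vectors has its entries in $B(N/2)$. A nonzero element $\alpha$ of $N\cO$ has $\|\alpha\|\ge N$. It follows that distinct vectors remain distinct modulo $N$, and the system is $k$-separated.

Finally, by Lemma~\ref{lem:count}, $B(C)^\mu$ has at least $(C/\Delta)^{\mu t}$ elements. The values of $Q$ on this set lie in $B(\mu C^2)$, which has at most $(3\mu C^2)^t$ elements. Hence $|S|\ge(C/\Delta)^{\mu t}(3\mu C^2)^{-t}$, while $|G|=(64\Delta^2C)^{\mu t}$.
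\end{IEEEproof}

\begin{corollary}
\label{cor:dense}
There is an absolute constant $c_0$ with the following property. If $k\ge2$ and $M\ge1$ is a power of 2, then some abelian group of order $M$ has a $k$-separated system of size at least $M2^{-c_0\ell}$, where $\ell=\log k+\sqrt{\log M\log k}$.
\end{corollary}

\begin{IEEEproof}
Let $t$ be the power of 2 with $4\log k\le t<8\log k$, and let $\mu=1+\lfloor\sqrt{\log M/\log k}\rfloor$. Then
$$
\mu t\le8\ell\qquad\text{and}\qquad M^{1/\mu}\le2^\ell .
$$
Let $N\ge1$ be the largest power of 2 with $N^{\mu t}\le M$, so that $M<(2N)^{\mu t}$. We distinguish between two cases.

\noindent
{\bf Case 1:} If $N<64\Delta^2$, then $M<(64\Delta^2)^{8\ell}$. Hence a system of size one suffices. Any group has one, since $A_1,\ldots,A_{k-1}$ are then empty.

\noindent
{\bf Case 2:} If $N\ge64\Delta^2$, apply Construction~\ref{con:system} with $C=N/(64\Delta^2)$. The order of $G$ divides $M$, so the system may be regarded as a system in $G\times\Z_{M/|G|}$. We have $M<2^{\mu t}|G|$, $3\mu\le3^\mu$, and $C^t\le M^{1/\mu}\le2^\ell$. Theorem~\ref{thm:sphere} now gives
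$$
\frac{M}{|S|}\le(384\Delta^3)^{\mu t}\,2^{2\ell}\le(384\Delta^3)^{8\ell}\,2^{2\ell}.
$$
In both cases $c_0=2+8\log(384\Delta^3)$ has the required property.
\end{IEEEproof}

\subsection{The upper bound}

\begin{IEEEproof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $\ell_0=\log k+\sqrt{\log\lambda\log k}$. All the implied constants below are absolute.

First we construct a code with $s'$ files, where $s'\le s$ is a power of 2. Let $q_0$ be the largest power of 2 with $q_0^2\le\max\{1,s'/L\}$. Put $q=q_0$ if $q_0\ge k$, and $q=1$ otherwise. Then $M=s'/q^2$ is a power of 2. Since $s'<4q_0^2L$, in both cases $M\le4k^2L$. Also $M\le s$, and hence $M\le4k^2\lambda$. It follows that
$$
\log k+\sqrt{\log M\log k}\le3\ell_0 .
$$
Apply Construction~\ref{con:code} to the system of Corollary~\ref{cor:dense}. By Theorem~\ref{thm:code}, we obtain a bitwise systematic $k$-PIR code with $Mq^2=s'$ files and redundancy at most
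$$
kq\,(2^{3c_0\ell_0}+4k^2+1)\le\max\{1,\sqrt{s'/L}\}\cdot2^{O(\ell_0)} .
$$

Now write $s$ as a sum of distinct powers of 2, and combine the corresponding codes by Lemma~\ref{lem:simple}(2). The number of summands $s'\le L$ is at most $1+\log\lambda=2^{O(\ell_0)}$. If there are larger summands, then $\lambda=L$, and the sum of $\sqrt{s'/L}$ over them is at most $4\sqrt{s/\lambda}$. Thus the total redundancy is at most $\sqrt{s/\lambda}\cdot2^{O(\ell_0)}$.
\end{IEEEproof}

\begin{remark}
Class field towers are needed only for the dependence on $k$. If $t$ is a power of 2, then the field $\Q(2\cos\frac{\pi}{2t})$ is totally real, has degree $t$, and has discriminant at most $(2t)^t$. With this field the same proof gives Theorem~\ref{thm:main} with $c$ replaced by $O(1+\log\log k)$. For fixed $k$ and $L\ge s$, the redundancy is still $2^{O(\sqrt{\log s})}$.
\end{remark}

\section{Lower Bounds on the Redundancy}
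\label{sec:lower}

Consider a code with redundancy $r$. A vector $y=(y_1,\ldots,y_n)\in(\F_2^L)^n$ \emph{represents} the linear function $\sum_j y_j^TY_j$ of the information bits. Let $D$ be the space of vectors which represent zero. Since the encoder is injective, $\dim D=rL$.

\subsection{A general lower bound}

The first bound is the argument of Rao and Vardy~\cite{RaVa16} and Wootters~\cite{Woo16}, applied to the cells.

\begin{theorem}
\label{thm:general}
Every $3$-PIR code satisfies $\binom{rL+1}{2}\ge sL$. Therefore, for $k\ge3$,
$$
r_L(s,k)\ge\sqrt{s/L}\qquad\text{and}\qquad r_L(s,k)>\sqrt{2s/L}-1 .
$$
\end{theorem}

\begin{IEEEproof}
Each information bit is represented by three vectors $y,y',y''$ with disjoint supports. The vectors $y+y'$ and $y+y''$ lie in $D$, and their coordinatewise product is $y$. The $sL$ vectors $y$ obtained in this way are linearly independent, since they represent different information bits. The coordinatewise products of pairs of vectors of $D$ span a space of dimension at most $\binom{rL+1}{2}$, which proves the first claim. The other two follow from $\binom{rL+1}2\le(rL)^2$ and $2\binom{rL+1}2<(rL+1)^2$.
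\end{IEEEproof}

The redundancy is an integer, so Theorem~\ref{thm:general} gives $r_L(s,k)\ge\max\{1,\sqrt{s/L}\}=\sqrt{s/\lambda}$. This is the lower bound in Theorem~\ref{thm:main}.

\subsection{Systematic codes}

When many information bits of one server can be recovered without this server, it is better to multiply different cells of the same server. A tensor product of blocks is used in a similar way for the fractional Haemers bound~\cite{Bla13,BuCo19}.

\begin{lemma}
\label{lem:forms}
For each $j\in[n]$, let $J_j$ be a set of cells of server $j$. Assume that for all $j$ and all $b,b'\in J_j$, not necessarily distinct, there are disjoint sets $R,R'\subseteq[n]\setminus\{j\}$ which determine $Y_j(b)$ and $Y_j(b')$, respectively. Then
$$
\binom{rL+1}{2}\ge\sum_{j=1}^n\binom{|J_j|+1}{2}.
$$
\end{lemma}

\begin{IEEEproof}
For each $j$, let $M_j$ be a symmetric binary $L\times L$ matrix which vanishes outside $J_j\times J_j$. Then
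$$
\Phi(d,d')=\sum_{j=1}^n d_j^TM_jd'_j
$$
is a symmetric bilinear form on $D$. Fix $j$ and $b,b'\in J_j$. By assumption, there is $d\in D$ which vanishes outside $R\cup\{j\}$ and for which $d_j$ is the unit vector of the cell $b$. There is a similar vector $d'$ for $R'$ and $b'$. Since $R$ and $R'$ are disjoint, $\Phi(d,d')=M_j(b,b')$.

Hence the linear map $(M_1,\ldots,M_n)\mapsto\Phi$ is injective. The two sides of the claimed inequality are the dimension of the space of symmetric forms on $D$ and the dimension of the domain of this map.
\end{IEEEproof}

\begin{theorem}
\label{thm:systematic}
Every systematic $3$-PIR code satisfies $\binom{rL+1}{2}\ge s\binom{L+1}{2}$. Therefore, for $k\ge3$,
$$
r^{\rm sys}_L(s,k)\ge\sqrt s\qquad\text{and}\qquad r^{\rm sys}_L(s,k)>\sqrt{(1+1/L)s}-1 .
$$
\end{theorem}

\begin{IEEEproof}
If server $j$ stores a file, then two of the three recovery sets of this file avoid $j$. Hence Lemma~\ref{lem:forms} applies with $|J_j|=L$ for $s$ such servers and $J_j=\varnothing$ for the others. The resulting inequality reads $r^2+r/L\ge s+s/L$, which implies both bounds.
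\end{IEEEproof}

This completes the proof of Theorem~\ref{thm:main}. The same lemma shows that spreading the information bits over the servers cannot give a similar result for batch codes.

\begin{theorem}
\label{thm:batch}
For every $L$, a bitwise systematic $4$-batch code has redundancy at least $\sqrt{s/2}$.
\end{theorem}

\begin{IEEEproof}
For each information bit choose one cell which stores it, and let $J_j$ be the set of chosen cells of server $j$. Suppose that $b,b'\in J_j$ store bits of $x_i$ and $x_{i'}$. At most one of the four recovery sets for the list $x_i,x_i,x_{i'},x_{i'}$ contains $j$. Hence the assumption of Lemma~\ref{lem:forms} holds. Since $\sum_j|J_j|=sL$, we obtain
$$
(rL)^2+rL\ge\sum_j|J_j|^2+sL\ge\frac{(sL)^2}{n}+sL .
$$
If $r\le s$, then $r^2\ge s^2/n\ge s/2$. If $r>s$, there is nothing to prove.
\end{IEEEproof}

Thus, among bitwise systematic codes with $L\ge s$, four equal requests need redundancy at most $2^{O(\sqrt{\log s})}$, while four arbitrary requests need $\Omega(\sqrt s)$.

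\section{A Tight Bound for Three Requests}
\label{sec:three}

In this section the packet length is fixed and $k=3$. The information bits are arranged in $L\times L$ blocks, whose columns are files and whose rows are servers. The parity bits are indexed by subsets, in the manner of the coded caching scheme of Maddah-Ali and Niesen~\cite{MaNi14}, which is used once for the rows and once for the columns.

\begin{construction}
\label{con:three}
Let $v\ge2$ and let $w$ be a positive multiple of $L$. For all $1\le i<j\le v$ and all $L$-subsets $X,Z$ of $[w]$, there is a \emph{block} $(i,j,X,Z)$. It is an $L\times L$ matrix of information bits, with rows indexed by $X$ and columns indexed by $Z$. Each column is a file, and each row is stored on a data server of its own.

For each $i\in[v]$, $e\in[w]$, and $(L-1)$-subset $T$ of $[w]$, there is a parity bit $\pi_i(e,T)$. The bit in row $a$ and column $b$ of the block $(i,j,X,Z)$ is a term of exactly two parity bits,
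$$
\pi_i(a,Z\setminus\{b\})\qquad\text{and}\qquad\pi_j(b,X\setminus\{a\}),
$$
which are called its \emph{left} and \emph{right} parity bits. For each $i$, the bits $\pi_i(e,T)$ are stored on $\frac wL\binom{w}{L-1}$ servers reserved for $i$. The number of files and the redundancy are
\begin{equation}
\label{eq:parameters}
s=L\binom v2\binom wL^2,\qquad r=\frac{vw}{L}\binom{w}{L-1}=\frac{vw}{w-L+1}\binom wL .
\end{equation}
\end{construction}

\begin{theorem}
\label{thm:three}
The code of Construction~\ref{con:three} is a $3$-PIR code. If $L=2$, then it is a $3$-batch code.
\end{theorem}

\begin{IEEEproof}
Note first that two different bits of the same block are never terms of the same parity bit.

Let the requested file be column $b$ of the block $\cB=(i,j,X,Z)$. Let $R_0$ be the set of the $L$ data servers of $\cB$. Let $R_1$ consist of the parity servers of $i$ and the data servers which hold the other terms of the left parity bits of this file. Define $R_2$ in the same way, with $j$ and the right parity bits. All three are recovery sets. By the first observation, $R_1$ and $R_2$ are disjoint from $R_0$.

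Suppose that a data server lies in $R_1\cap R_2$. Its block contributes to parity bits of both $i$ and $j$, so the server is a row $a'$ of a block $(i,j,X',Z')\ne\cB$. Since it is in $R_1$, we have $a'\in X$ and $Z\setminus\{b\}\subseteq Z'$. Since it is in $R_2$, we have $X'\setminus\{a'\}\subseteq X$ and $b\in Z'$. Hence $X'\subseteq X$ and $Z\subseteq Z'$. All four sets have size $L$, so the block is $\cB$, a contradiction. Thus the code is a $3$-PIR code.

Now let $L=2$ and consider a list of three files. We distinguish between three cases.

\noindent
{\bf Case 1:} The files lie in three different blocks. Each is read from the data servers of its block.

\noindent
{\bf Case 2:} The files lie in one block. The block has only two columns, so some file is requested at least twice. Two of its requests are served by its sets $R_1$ and $R_2$. The remaining request is served by $R_0$, which is a recovery set for both columns.

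\noindent
{\bf Case 3:} Two requests lie in $\cB=(i,j,X,Z)$ and one lies in a block $\cB'\ne\cB$. Serve one request by the data servers of $\cB$ and one by those of $\cB'$. Consider a bit of the remaining file, in row $a$ and column $b$ of $\cB$. If $\cB'$ contributed to both of its parity bits, then $\cB'=(i,j,X',Z')$ with
$$
a\in X',\quad Z\setminus\{b\}\subseteq Z',\quad b\in Z',\quad X\setminus\{a\}\subseteq X',
$$
which forces $\cB'=\cB$. Hence one of the two parity bits has no other term in $\cB$ or in $\cB'$. Therefore the whole file is recovered from the servers which have not been used.
\end{IEEEproof}

\begin{corollary}
\label{cor:tight}
For every fixed $L$, $r_L(s,3)=(1+o(1))\sqrt{2s/L}$. For $L=2$, the optimal redundancy of a $3$-batch code is $(1+o(1))\sqrt s$.
\end{corollary}

\begin{IEEEproof}
The lower bounds follow from Theorem~\ref{thm:general}. For the upper bounds, fix $w$ and take the smallest $v\ge2$ for which Construction~\ref{con:three} has at least $s$ files. Then $v\le2+\sqrt{2s/L}\big/\binom wL$. Keep $\lfloor s/L\rfloor$ blocks. Set the others to zero and delete their files and their data servers. Fewer than $L$ files are still missing, and they are added by Lemma~\ref{lem:simple}(1) and (2). By~(\ref{eq:parameters}), the redundancy is at most
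$$
\frac{w}{w-L+1}\sqrt{2s/L}+O_{w,L}(1).
$$
Since $w$ can be arbitrarily large, the claim follows.
\end{IEEEproof}

\begin{corollary}
\label{cor:conjecture}
Let $L\ge2$. For every sufficiently large $s$, there is a $3$-PIR code with $s$ files and packet length $L$ which is shorter than every systematic $3$-PIR code with these parameters. If $L$ is even, then it can be chosen to be a $3$-batch code.
\end{corollary}

\begin{IEEEproof}
For the first claim, compare Corollary~\ref{cor:tight} with Theorem~\ref{thm:systematic} and note that $2/L<1+1/L$. If $L$ is even, then Corollary~\ref{cor:tight} and Lemma~\ref{lem:simple}(3) give a $3$-batch code with redundancy $(1+o(1))\sqrt s$. This is again below the bound of Theorem~\ref{thm:systematic}.
\end{IEEEproof}

\begin{example}
For $L=2$ and $v=w=8$, Construction~\ref{con:three} gives a $3$-batch code with $s=43904$ and $r=256$. Since
$$
\binom{2\cdot256+1}{2}=131328<131712=3\cdot43904,
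$$
Theorem~\ref{thm:systematic} shows that no systematic $3$-PIR code, and hence no systematic $3$-batch code, has these parameters.
\end{example}

\section{Conclusions and Problems for Future Research}
\label{sec:conclude}

For $3\le k\le s^{o(1)}$, we have determined the exponent of the optimal redundancy of $\F_2$-linear $k$-PIR codes for every packet length. It decreases from $1/2$ to $0$ as $L$ grows from $1$ to $s$, whereas for systematic codes it never falls below $1/2$. For three requests and fixed $L$ the optimal redundancy was found asymptotically, and systematic codes are not optimal for any $L\ge2$.

The following problems remain open.
\begin{enumerate}
\item Decide the conjecture of~\cite{ZEY19} for $L=1$. In this case the bounds of Theorems~\ref{thm:general} and~\ref{thm:systematic} coincide.
\item Find the growth of $r_L(s,3)$ when $L$ is unrestricted. We do not know whether it tends to infinity with $s$.
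\item Is there an $\F_2$-linear $4$-batch code for packets with redundancy $o(\sqrt s)$? By Theorem~\ref{thm:batch}, it cannot be bitwise systematic.
\item For long packets and $k=s^\varepsilon$, can the redundancy $s^{O(\sqrt\varepsilon)}$ be reduced to $s^{\varepsilon+o(1)}$?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AMS13}
N.~Alon, A.~Moitra, and B.~Sudakov, ``Nearly complete graphs decomposable into large induced matchings and their applications,'' \emph{J. Eur. Math. Soc.}, vol.~15, 2013.

\bibitem{AsYa19}
H.~Asi and E.~Yaakobi, ``Nearly optimal constructions of PIR and batch codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, pp.~947--964, 2019.

\bibitem{Beh46}
F.~A. Behrend, ``On sets of integers which contain no three terms in arithmetical progression,'' \emph{Proc. Nat. Acad. Sci. USA}, vol.~32, pp.~331--332, 1946.

\bibitem{BlEt19}
S.~R. Blackburn and T.~Etzion, ``PIR array codes with optimal virtual server rate,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, 2019.

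\bibitem{Bla13}
A.~Blasiak, \emph{A Graph-Theoretic Approach to Network Coding}, Ph.D. thesis, Cornell University, 2013.

\bibitem{BuCo19}
B.~Bukh and C.~Cox, ``On a fractional version of Haemers' bound,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, 2019.

\bibitem{CGKS98}
B.~Chor, O.~Goldreich, E.~Kushilevitz, and M.~Sudan, ``Private information retrieval,'' \emph{J. ACM}, vol.~45, pp.~965--981, 1998.

\bibitem{EsZa26}
I.~B. Essayag and A.~L. Zabokritskiy (Yohananov), ``The functional batch conjecture and its extension to all finite fields,'' arXiv:2611.34382, 2026.

\bibitem{FVY15}
A.~Fazeli, A.~Vardy, and E.~Yaakobi, ``PIR with low storage overhead: Coding instead of replication,'' arXiv:1505.06241, 2015.

\bibitem{GoSh64}
E.~S. Golod and I.~R. Shafarevich, ``On the class field tower,'' \emph{Izv. Akad. Nauk SSSR Ser. Mat.}, vol.~28, pp.~261--272, 1964.

\bibitem{Gur03}
V.~Guruswami, ``Constructions of codes from number fields,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, 2003.

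\bibitem{HKLW21}
J.~Hastings, A.~Kanne, R.~Li, and M.~Wootters, ``Wedge-lifted codes,'' arXiv:2011.12435, 2020.

\bibitem{HaLo95}
D.~Haussler and P.~M. Long, ``A generalization of Sauer's lemma,'' \emph{J. Combin. Theory Ser. A}, vol.~71, 1995.

\bibitem{HPPVY21}
L.~Holzbaur, R.~Polyanskaya, N.~Polyanskii, I.~Vorobyev, and E.~Yaakobi, ``Lifted Reed--Solomon codes and lifted multiplicity codes,'' arXiv:2110.02008, 2021.

\bibitem{IKOS04}
Y.~Ishai, E.~Kushilevitz, R.~Ostrovsky, and A.~Sahai, ``Batch codes and their applications,'' in \emph{Proc. 36th ACM Symp. Theory of Computing}, 2004.

\bibitem{Len86}
H.~W. Lenstra, Jr., ``Codes from algebraic number fields,'' in \emph{Mathematics and Computer Science II}, CWI Monographs 4, North-Holland, 1986.

\bibitem{LiWo19}
R.~Li and M.~Wootters, ``Lifted multiplicity codes and the disjoint repair group property,'' arXiv:1905.02270, 2019.

\bibitem{LiWo21}
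R.~Li and M.~Wootters, ``Improved batch code lower bounds,'' arXiv:2106.02163, 2021.

\bibitem{MaNi14}
M.~A. Maddah-Ali and U.~Niesen, ``Fundamental limits of caching,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, pp.~2856--2867, 2014.

\bibitem{Nat89}
B.~K. Natarajan, ``On learning sets and functions,'' \emph{Machine Learning}, vol.~4, pp.~67--97, 1989.

\bibitem{RaVa16}
S.~Rao and A.~Vardy, ``Lower bound on the redundancy of PIR codes,'' arXiv:1605.01869, 2016.

\bibitem{Roq67}
P.~Roquette, ``On class field towers,'' in \emph{Algebraic Number Theory}, J.~W.~S. Cassels and A.~Fr\"ohlich, Eds., Academic Press, 1967, ch.~IX.

\bibitem{RuSz78}
I.~Z. Ruzsa and E.~Szemer\'edi, ``Triple systems with no six points carrying three triangles,'' in \emph{Combinatorics (Keszthely, 1976)}, Colloq. Math. Soc. J\'anos Bolyai 18, 1978.

\bibitem{STD17}
K.~Shanmugam, A.~M. Tulino, and A.~G. Dimakis, ``Coded caching with linear subpacketization is possible using Ruzsa--Szemer\'edi graphs,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2017.

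\bibitem{Woo16}
M.~Wootters, ``Linear codes with disjoint repair groups,'' manuscript, 2016.

\bibitem{ZEY19}
Y.~Zhang, T.~Etzion, and E.~Yaakobi, ``Bounds on the length of functional PIR and batch codes,'' arXiv:1901.01605, 2019.

\end{thebibliography}

\end{document}
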